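\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\R{{\mathbb R}}
\def\dhash{{d^{\#}}}
\def\divT{\operatorname{div}_T}
\def\supp{\operatorname{supp}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[]{Minimal supercurrents, mean values and volume estimates.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndtsson bounded the mass of a minimal supercurrent in a domain from below by its density at a given point, extending the area estimate of Brendle and Hung for the ball. We give a simpler proof. The domain is cut into concentric shells, neighbouring shells are compared by the classical mean value inequality, and the resulting sum telescopes. The argument is the same in all dimensions and needs no regularity of the boundary.
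\end{abstract}

\maketitle

\section{Introduction}

A {\it minimal supercurrent} is a generalized minimal submanifold of $\R^n$. The notion is due to Berndtsson, \cite{B}, who built on Lagerberg's theory of supercurrents, \cite{L}. Such a current $T$ has a dimension $m$, a mass measure $\mu$, and a density $\gamma_T(a)$ at each point. Our subject is the volume estimate of \cite[Theorem 6.3]{B}: if $T$ is minimal in $D$, $a\in D$, and $w$ is a convex function with boundary values $|x-a|^m$, then
$$
\mu(D)\geq w(a)\gamma_T(a).
$$

For a minimal manifold in a ball this is the sharp bound of Brendle and Hung, \cite{BH}, found for simply connected surfaces by Alexander and Osserman, \cite{AO}. Brendle and Hung apply the divergence theorem to a specially designed vector field with a pole at $a$. Zhu, \cite{Z}, obtained their bound from a new monotonicity formula for balls with moving centres, and Naff and Zhu, \cite{NZ1}, \cite{NZ2}, carried both methods over to space forms. For general $D$ and $w$, Berndtsson regularizes the kernel $|x-a|^{2-m}$ and finds the point mass of its Laplacian on $T$. Stokes' theorem then leaves a term involving $dw$, whose sign comes from a second identity with the auxiliary function $|x-a|^{2-m}-w^{2/m-1}$, or with a logarithm when $m=2$.

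Here we show that the ordinary mean value inequality, with fixed centre, is enough (Theorem 3.2). We apply it to the convex functions $(w-c)_+=\max(w-c,0)$ on the shells $kh\leq |x-a|^m<(k+1)h$, and raise the level $c$ by $h$ each time we pass to the next shell. The rising level keeps the support away from $\partial D$. Since
$$
(w-c)_+\leq (w-c-h)_+ +h,
$$
each step costs at most $h$ times the mass of one shell, and these masses add up to $\mu(D)$. No singular kernel or boundary integral appears, and no term involving $dw$ has to be estimated. The mean value inequality itself is classical (see Michael and Simon, \cite{MS}, for minimal manifolds). What we add is this way of iterating it.

Section 2 unwinds the definitions. Section 3 contains the proof, including that of the mean value inequality, so that no result from \cite{B} is used. In the last section we check that convexity can be weakened to $m$-subharmonicity, as it can in \cite[Section 7]{B}.

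\section{Preliminaries.}

Superforms are forms $\sum a_{I,J}(x)\,dx_I\wedge d\xi_J$ on $\R^n_x\times\R^n_\xi$, and supercurrents are such forms with distribution coefficients. We write $\beta=\sum dx_j\wedge d\xi_j$, and $v^{\#}=\sum v_jd\xi_j$ if $v=\sum v_jdx_j$. Let $1\leq m\leq n$. A supercurrent $T$ of bidimension $(m,m)$ in an open set $D$ is {\it minimal} if it is symmetric ($T_{I,J}=T_{J,I}$), is nonnegative on test forms $v_1\wedge v_1^{\#}\wedge\dots\wedge v_m\wedge v_m^{\#}$, and
$$
S:=T\wedge\beta^{m-1}/(m-1)!
$$
is $d$-closed. Its mass measure and density are
$$
\mu=T\wedge\beta^m/m!,\qquad \gamma_T(a)=\limsup_{r\to0}\,r^{-m}\mu(\{|x-a|<r\}).
$$
(The upper limit is in fact a finite limit, as we shall see after Theorem 3.2.)

We first restate minimality in terms of matrices. Put $S_{ij}=S\wedge dx_i\wedge d\xi_j$, so that $S_{ij}=S_{ji}$, and $\eta_I=\bigwedge_{i\in I}dx_i\wedge d\xi_i$. Then
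$$
\mu=\sum_{|I|=m}T\wedge\eta_I,\qquad S_{jj}=\sum_{|I|=m,\ j\in I}T\wedge\eta_I,
$$
and every term is a positive measure. Hence $\sum S_{jj}=m\mu$ and $0\leq S_{11}\leq\mu$, and this holds in all orthonormal coordinates. By polarization and the Radon-Nikodym theorem, $S_{ij}=A_{ij}\mu$ for a symmetric matrix $A(x)$ with
\be
0\leq A\leq \mathrm{Id},\qquad \operatorname{tr}A=m.
\ee
For a vector field $X$ let $\divT X=\sum A_{ij}\,\partial X_j/\partial x_i$, and let $\Delta_Tu=\divT\nabla u$. Testing $dS=0$ on $\sum X_jd\xi_j$ gives
\be
\int\divT X\,d\mu=0,\qquad X\in C_c^\infty(D,\R^n).
\ee

Only (2.1) and (2.2) will be used in the next section. For a minimal manifold, $\mu$ is the volume measure, $A$ is the projection on the tangent space, and (2.2) is the first variation formula. Averaging the projections, we see that stationary varifolds are covered too; compare the generalized varifolds of Ambrosio and Soner, \cite{AS}.

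By a convex function in $D$ we mean a locally convex one. If $u$ is convex, $\psi\geq0$ has compact support in $D$, and both are smooth, then (2.2) with $X=u\nabla\psi-\psi\nabla u$ is Green's formula $\int u\Delta_T\psi\,d\mu=\int\psi\Delta_Tu\,d\mu$. Since $A\geq0$ it follows that
\be
\int u\,\Delta_T\psi\,d\mu\geq0.
\ee
This remains true for any convex $u$, and for $\psi\geq 0$ of class $C^{1,1}$ that is smooth outside a closed $\mu$-null set. Indeed, under convolution $u_\epsilon\to u$ locally uniformly, and $\Delta_T\psi_\epsilon\to\Delta_T\psi$ boundedly and $\mu$-almost everywhere. It is also enough that $\supp u\cap\supp\psi$ be compact in $D$, since multiplying $\psi$ by a cutoff function equal to 1 near this set does not change the integrand.

\section{Mean values and the volume estimate}

Take $a=0$, and put
$$
q=|x|^m,\qquad \theta=\frac{Ax\cdot x}{|x|^2},
$$
with $\theta(0)=1$. By (2.1), $0\leq\theta\leq1$. Let $h>0$ be such that the spheres $q=h,2h,\dots$ carry no mass; this excludes only countably many $h$. We cut $D$ into the shells
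$$
R_k=\{x\in D;\ kh\leq q<(k+1)h\},\qquad k=0,1,2,\dots
$$
Let $\nu$ be the measure that equals $\mu$ on $R_0$ and $\theta\mu$ on the other shells. Thus $\nu\leq\mu$. The mean value inequality takes the following form.

\begin{lma}
Let $u\geq0$ be convex in $D$, and assume that $\supp u\cap\{q\leq(k+2)h\}$ is compact in $D$. Then
$$
\int_{R_k}u\,d\nu\leq\int_{R_{k+1}}u\,d\nu.
$$
\end{lma}

\begin{proof}
Let $\phi(t)=(h-|t-(k+1)h|)_+$, so that $\phi'(q)$ is $1$ on $R_k$, $-1$ on $R_{k+1}$ and $0$ elsewhere, $\mu$-almost everywhere. The radial function
$$
\psi(x)=\int_{|x|}^\infty\phi(s^m)s^{1-m}\,ds
$$
is nonnegative and supported in $\{q\leq(k+2)h\}$. Its gradient is $-x\,\phi(q)/q$, where $\phi(q)/q$ is Lipschitz, constant near the origin, and smooth off our spheres. Hence (2.3) applies. Since $\divT x=m$ and $A\nabla q\cdot x=mq\theta$,
$$
-\frac1m\Delta_T\psi=\theta\,\phi'(q)+(1-\theta)\frac{\phi(q)}{q}.
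$$
The right hand side is at least $\theta\phi'(q)$. On $R_0$ it equals $\phi'(q)$, because $\phi(q)/q=\phi'(q)$ there. So (2.3) gives $\int u\,\phi'(q)\,d\nu\leq0$, which is the claim.
\end{proof}

\begin{thm}
Let $T$ be a minimal supercurrent of bidimension $(m,m)$ in a bounded open set $D\subset\R^n$, and let $a\in D$. Suppose that $w$ is convex in $D$ and that
\be
\limsup_{x\to y}w(x)\leq|y-a|^m\quad\text{for all } y\in\partial D.
\ee
Then
$$
\int_DT\wedge\beta^m/m!\geq w(a)\gamma_T(a).
$$
\end{thm}

\begin{proof}
We may assume that $a=0$, $w(0)>0$ and $\mu(D)<\infty$. Put
$$
u_k=(w-(k+2)h)_+.
$$
On $\supp u_{k+1}\cap\{q\leq(k+2)h\}$ we have $w\geq q+h$, so by (3.1) this set is compact in $D$. The inequality $u_k\leq u_{k+1}+h$ and the lemma therefore give
$$
\int_{R_k}u_k\,d\nu\leq\int_{R_k}u_{k+1}\,d\nu+h\mu(R_k)\leq\int_{R_{k+1}}u_{k+1}\,d\nu+h\mu(R_k).
$$
As $R_k$ is empty for large $k$, summing over $k$ yields
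$$
\frac1h\int_{R_0}(w-2h)_+\,d\mu\leq\mu(D).
$$
For small $h$, $R_0$ is the ball $|x|^m<h$, and on it $w=w(0)+o(1)$. The upper limit of the left hand side as $h\to0$ is thus $w(0)\gamma_T(0)$. (The excluded values of $h$ do not affect it, since $\mu(\{q<h\})$ is left continuous in $h$.)
\end{proof}

Taking for $D$ a small ball $\{|x-a|<r\}$ and $w=r^m$, we get $\gamma_T(a)\leq r^{-m}\mu(\{|x-a|<r\})$. Hence the upper limit defining $\gamma_T(a)$ is a finite limit, and our density is the one in \cite{B}.

In \cite{B}, $D$ is smoothly bounded and $w$ is convex on $\bar D$, with $w=|x-a|^m$ on $\partial D$. This implies (3.1) even if $w$ is not assumed continuous on $\bar D$: use convexity along inner normal segments of a fixed small length, whose inner endpoints form a compact subset of $D$. So Theorem 3.2 contains \cite[Theorem 6.3]{B}. Berndtsson's choice of $w$ for the ball now gives the bound of Brendle and Hung.

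\begin{cor}
If $M$ is a minimal submanifold of dimension $m\geq2$, without boundary and relatively closed in the open unit ball, and $a\in M$, then
$$
|M|\geq\omega_m(1-|a|^2)^{m/2},
$$
where $\omega_m$ is the volume of the unit ball in $\R^m$.
\end{cor}

\begin{proof}
The density at $a$ is $\omega_m$. The function $w=(1+|a|^2-2a\cdot x)^{m/2}$ is convex in the ball and agrees with $|x-a|^m$ on the unit sphere.
\end{proof}

\section{Subharmonic weights}

Convexity was needed only to have (2.3) for the functions $(w-c)_+$, and to make $w$ continuous. Following \cite{B}, a locally integrable function $w$ is called {\it $m$-subharmonic} if
$$
d\dhash w\wedge\beta^{m-1}\wedge\alpha\geq0
$$
for all positive forms $\alpha$ of bidimension $(m,m)$, where $d\dhash w=\sum w_{x_ix_j}dx_i\wedge d\xi_j$. The choice $\alpha=\beta^{n-m}$ shows that $w$ is then subharmonic in the usual sense, and we always take its upper semicontinuous representative.

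\begin{thm}
Theorem 3.2 remains true if, instead of being convex, $w$ is either smooth with $\Delta_Tw\geq0$ $\mu$-almost everywhere, or $m$-subharmonic.
\end{thm}

\begin{proof}
In the first case, if $f$ is smooth, convex and nondecreasing, then
$$
\Delta_Tf(w)=f'(w)\Delta_Tw+f''(w)A\nabla w\cdot\nabla w\geq0.
$$
Approximating $(t-c)_+$ uniformly by such $f$, we get (2.3) for $u=(w-c)_+$, and section 3 applies unchanged.

Let now $w$ be $m$-subharmonic, with $w(a)>0$. Its convolutions $w_\epsilon$ with a radial approximate identity are smooth and $m$-subharmonic, and $w_\epsilon(a)\geq w(a)$. Letting $\alpha$ run through regularizations of $T$, we find that $\Delta_Tw_\epsilon\geq0$. Given $\delta>0$, the set where $w\geq|x-a|^m+\delta$ is compact by (3.1). Choose an open set $D'\Subset D$ containing it and $a$. For small $\epsilon$ we have $w_\epsilon-2\delta\leq|x-a|^m$ on $\partial D'$, so by the first case
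$$
\mu(D)\geq\mu(D')\geq(w(a)-2\delta)\gamma_T(a).
$$
It remains to let $\delta\to0$.
\end{proof}

When $m=n$ and $\mu$ is Lebesgue measure, this amounts to a bound for the least harmonic majorant of $|x-a|^n$ in terms of the volume of $D$. Inequalities of that kind were proved earlier by Sakai, \cite{S}.

\end{document}
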